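\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theo}[Lemma]{Theorem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\prn}{\mathrel{\mathrm{prn}}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

MSC2020 20D06, 20D20, 20D60

\begin{center}
{\bfseries Pronormal subgroups of odd index in finite simple groups:\\ a complete description}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

We determine which subgroups of odd index in a finite simple group are pronormal. This strengthens the theorem of Vdovin and Revin on Hall subgroups: if the index is odd, then the order and the index have to be coprime only at an explicit set of primes. It also completes the classification of finite simple groups in which all subgroups of odd index are pronormal.

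\section*{Introduction}

A subgroup $H$ of a group $G$ is {\it pronormal} if, for all $g\in G$, some element of $\langle H,H^g\rangle$ conjugates $H$ to $H^g$. Vdovin and Revin \cite{VR} showed that every Hall subgroup of a finite simple group has this property, and Nesterov \cite{Nes} extended their result to almost simple groups. For Hall subgroups of odd order the result of \cite{VR} is immediate from theorems of Hall and Gross \cite[Lemmas 10, 11]{VR}. The main case is that of odd index, and it was conjectured in \cite{VR} that odd index alone suffices. The following is known about this conjecture.

$\bullet$~Kondrat'ev, Maslova, and Revin proved it for most simple groups \cite{KMR1} and disproved it in general \cite{KMR2}.

$\bullet$~They found all symplectic groups \cite{KMR3,KMR4} and all groups $E_6^\pm(q)$ \cite{KMR5} for which it holds.

$\bullet$~For linear and unitary groups of odd characteristic an answer was proposed in \cite[Conjecture 2]{Surv}. Series of nonpronormal subgroups were constructed in \cite{GMR,GGMR}, but the classification remained unfinished.

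$\bullet$~Maslova and Revin \cite{MR} reduced the question for an individual subgroup of a symplectic group to a question on wreath products, and asked for a criterion.

We decide the question for every subgroup of odd index in every finite simple group. Let $q=p^f$ with $p$ an odd prime, let $\eps=\pm1$, and let $n_r$ denote the $r$-part of $n$. Put $q_0=p^{f_2}$. We write $m\preceq n$ if each binary digit of $m$ is at most the corresponding digit of $n$, and $m\prec n$ if also $m\ne n$. To a finite simple group $G$ we attach a set of primes $\beta(G)$, which is empty outside the following three cases.

\smallskip
(A)~$G=\PSL_n^\eps(q)$ and $n$ is not a power of $2$. Put $e_m=1$ if $m$ is even, or $q\equiv\eps\pmod4$, or $(m,q_0,\eps)=(3,5,-1)$. Put $e_m=q_0-\eps$ otherwise. Then $\beta(G)$ consists of the odd primes $r$ satisfying one of the following conditions:

\quad(A1)~$r\mid m$ and $(q-\eps)_r>(e_m)_r$ for some $m$ with $0<m\prec n$;

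\quad(A2)~$r\mid n$, $(q-\eps)_r>(ne_n)_r$, and either $e_n=1$ or $r\mid f$;

\quad(A3)~$r=p$, $\eps=1$, $q\ne q_0$, and either $n$ has at least three nonzero binary digits or $(q-1)/(q_0-1)$ does not divide $n$.

(C)~$G=\PSp_{2n}(q)$, $q\equiv\pm3\pmod 8$, and $3\mid m$ for some $m$ with $0<m\preceq n$. Then $\beta(G)=\{3\}$.

(E)~$G=E_6^\eps(q)$. Then $\beta(G)$ contains $3$ if $9\mid q-\eps$, contains $p$ if $\eps=1$ and $q\ne q_0$, and contains nothing else.

\begin{Theo}\label{main}
Let $G$ be a finite simple group.

$(1)$~If $H$ is a subgroup of odd index in $G$ and no prime of $\beta(G)$ divides both $|H|$ and $|G:H|$, then $H$ is pronormal in $G$.

$(2)$~All subgroups of odd index are pronormal in $G$ if and only if $\beta(G)=\varnothing$.
\end{Theo}

Statement (1) covers all Hall subgroups of even order, and its proof does not use the classification of Hall subgroups. Statement (2) solves \cite[Problem 1]{Surv}. The answer differs from \cite[Conjecture 2]{Surv} in both directions, since $\beta(\PSL_{11}(7))=\varnothing$ and $\beta(\PSL_3(37))=\{3\}$.

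Theorem~\ref{main} is deduced from Theorems~\ref{critA}, \ref{critC}, and~\ref{critE}. These give a necessary and sufficient condition for a given subgroup of odd index to be pronormal, in each of the three families not covered by \cite{KMR1}. The examples of nonpronormal subgroups that we need draw on ideas of \cite{KMR2,KMR5} and may overlap with those of \cite{GMR,GGMR}; no priority is claimed for them.

\section{Notation and preliminary results}

We write $H\prn G$ when $H$ is pronormal in $G$. The subgroup generated by the $2$-elements of $H$ is $O^{2'}(H)$, and $\pi(n)$ is the set of prime divisors of $n$. For an abelian group $X$, the subgroup of $n$th powers is $X^n$. The number $q$ is always odd.

An element $x$ of a group containing $H$ is called {\it good} for $H$ if $H^x=H^y$ for some $y\in\langle H,H^x\rangle$. Equivalently, $x=x'y$, where $x'$ normalizes $H$ and $y\in\langle H,H^x\rangle$.

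A subgroup of $G/Z(G)$ is pronormal exactly when its preimage in $G$ is, so we shall work in quasisimple groups $G$. We put $\beta(G)=\beta(G/Z(G))$. A prime is called {\it shared} for $H\le G$ if it divides both $|HZ(G)/Z(G)|$ and $|G:H|$.

\begin{Lemma}\label{red}
Let $S$ be a Sylow $2$-subgroup of a finite group $G$. Let $S\le H\le G$, $M=O^{2'}(H)$, and $x\in N_G(S)$.

$(1)$~$H\prn G$ if and only if all elements of $N_G(S)$ are good for $H$.

$(2)$~If $x$ is good for $H$, then $H^x=H^y$ for some $y\in\langle H,H^x\rangle\cap N_G(S)$.

$(3)$~Suppose that $N_G(S)/S$ is abelian. Then $x$ normalizes $H$ if and only if it normalizes $M$, and $H\prn G$ if and only if $M\prn G$.
\end{Lemma}

\begin{proof}
Statement (1) is \cite[Lemma 5]{VR}. If $H^x=H^y$, then $S$ and $S^y$ are Sylow subgroups of $H^x$. Multiplying $y$ by an element of $H^x$ gives (2).

In (3), the Frattini argument gives $H=MN$ with $N=N_H(S)\trianglelefteq N_G(S)$. Hence $H^x=M^xN$ and $\langle H,H^x\rangle=N\langle M,M^x\rangle$. This proves the first claim, and shows that $x$ is good for $M$ if it is good for $H$. Conversely, if $x$ is good for $M$, then by (2) we have $M^x=M^y$ with $y\in\langle M,M^x\rangle\cap N_G(S)$. Then $H^x=M^yN=H^y$.
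\end{proof}

\begin{Lemma}\label{par}
Let $S$ be a Sylow $2$-subgroup of $G$, and let $U\rtimes L\le G$ with $|U|$ odd and $N_G(S)\le L$. Suppose that $C_U(E)=1$ for some $2$-subgroup $E$ of $Z(L)$. If $S\le H\le UL$, then $H=(H\cap U)\rtimes(H\cap L)$. If, further, $x\in N_G(S)$ normalizes $H\cap L$ and is good for $H$, then $x$ normalizes $H$.
\end{Lemma}

\begin{proof}
The group $E$ lies in $S$ and is a Sylow subgroup of the normal subgroup $H\cap UE=(H\cap U)E$ of $H$. Since $N_{UL}(E)=L$, the Frattini argument gives the factorization. Next, $\langle H,H^x\rangle\le U(H\cap L)$. So the element $y$ of Lemma~\ref{red}(2) lies in $L\cap U(H\cap L)\le H$.
\end{proof}

The next lemma is a standard fact of elementary number theory.

\begin{Lemma}\label{arith}
Let $q=q_1^k$ with $k$ odd, and let $r$ be an odd prime. If $r\mid q_1-\eps$, then $(q-\eps)_r=k_r(q_1-\eps)_r$. If $k=r$ and $r\mid q-\eps$, then $r\mid q_1-\eps$.
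\end{Lemma}

\begin{Lemma}\label{known}
$(1)$~{\rm\cite{KMR1}} All subgroups of odd index in a finite simple group $G$ are pronormal, except possibly when $G$ is $\PSL_n^\eps(q)$ with $n$ not a power of $2$, or $\PSp_{2n}(q)$ with $q\equiv\pm3\pmod8$, or $E_6^\eps(q)$ $($in each case $q$ is odd$)$.

$(2)$~{\rm\cite{KMR1,KMR3}} If $n\ge1$ is a power of $2$, then all subgroups of odd index in $\Sp_{2n}(q)$ are pronormal.

$(3)$~{\rm\cite{KMR5}} If $9\mid q-\eps$, or if $\eps=1$ and $q\neq q_0$, then $E_6^\eps(q)$ has a nonpronormal subgroup of odd index.
\end{Lemma}

\begin{Lemma}\label{norm}{\rm\cite{Kon}, see also \cite[Lemma 12]{VR}.}
Let $S$ be a Sylow $2$-subgroup of $G$, and let $t$ be the number of nonzero binary digits of $n$.

$(1)$~If $G=\SL_n^\eps(q)$ and $n\ge3$, then $|N_G(S):S|=(q-\eps)_{2'}^{\,t-1}$.

$(2)$~If $G=\Sp_{2n}(q)$ and $q\equiv\pm3\pmod8$, then $N_G(S)/S$ is elementary abelian of order $3^t$.

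$(3)$~If $G$ is the simply connected group $E_6^\eps(q)$, then $|N_G(S):S|=(q-\eps)_{2'}$.
\end{Lemma}

In the rest of this section $G$ is $\SL^\eps(V)$ or $\Sp(V)$. In the unitary and symplectic cases, decompositions of $V$ are understood to be orthogonal, and bases to be orthonormal or symplectic respectively. Let $\dim V=d_1+\dots+d_t$, where the $d_i$ are distinct powers of $2$, and assume that $t\ge2$ if $G=\SL^\eps(V)$.

By \cite{CF}, a Sylow $2$-subgroup $S$ of $G$ determines a decomposition
$$V=V_1\oplus\dots\oplus V_t,\qquad \dim V_i=d_i,$$
into absolutely irreducible $S$-modules. Moreover, $S$ is the intersection of $G$ with a product of Sylow $2$-subgroups of the groups $\GL^\eps(V_i)$ or $\Sp(V_i)$. So the $S$-invariant subspaces are the sums $V_I=\bigoplus_{i\in I}V_i$, and $I$ is determined by $m_I=\dim V_I$. If $S\le H\le G$, then the composition factors of $H$ on $V$ have dimensions $m_I$, where $I$ runs over a partition of $\{1,\dots,t\}$. We call these sets $I$ the {\it blocks} of $H$.

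\begin{Lemma}\label{max}{\rm\cite{LS,Kan,Mas}}
If $t\ge2$, then a maximal subgroup of odd index in $G$ is one of the following:

$(1)$~a reducible subgroup;

$(2)$~the stabilizer of a decomposition of $V$ into subspaces of equal dimension $2^a$, where $a=0$ is possible only if $G=\SL^\eps(V)$ and $q\equiv\eps\pmod4$;

$(3)$~the normalizer of a subfield subgroup of the same type as $G$ over $\mathbb F_{q_1}$, where $q=q_1^k$ for an odd prime $k$;

$(4)$~a nonsplit extension $3.M_{10}$ in $G=\SU_3(5)$.
\end{Lemma}

Recall from \cite{Atlas} that $M_{10}$ is self-normalizing in $\mathrm{PGU}_3(5)$, and that its Sylow $2$-subgroups are maximal and self-normalizing in $M_{10}$.

\begin{Lemma}\label{types}
Let $t\ge2$ and $S\le M\le G$, where $M=O^{2'}(M)$ is irreducible. Then $M$ has exactly one of the following types.

{\rm(I)}~$M$ preserves a decomposition $V=W_1\oplus\dots\oplus W_k$ as in Lemma~{\rm\ref{max}(2)}, with $k\ge3$, and induces $\Sym_k$ on the summands. The $V_i$ are the sums of the $W_j$ over the orbits of $S$.

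{\rm(II)}~In some basis, $M$ is the group of the same type as $G$ over $\mathbb F_{q_1}$, where $q$ is an odd power of $q_1$.

{\rm(III)}~In some basis, $M=3.M_{10}<\SU_3(q_1)\le G=\SU_3(q)$, where $q_1=5$ and $q$ is an odd power of $5$.

A group of type {\rm II} or {\rm III} is not contained in a group of type {\rm I}.
\end{Lemma}

\begin{proof}
We use induction on $q$. If $M=G$, then $M$ has type II. Otherwise $M$ lies in a subgroup from Lemma~\ref{max}(2)--(4). In case (3), $M$ lies in the subfield subgroup itself, since the latter has odd index; so induction applies. In case (4), $SZ(G)$ is reducible and maximal in $3.M_{10}$, so $M$ has type III.

In case (2), $M$ induces a transitive subgroup of odd index in the symmetric group on the summands. Take a system of imprimitivity with the least possible number $k>1$ of parts, each of size $b$. Then
$$|\Sym_{bk}:\Sym_b\wr\Sym_k|=\prod_{j=2}^k\binom{jb-1}{b-1}$$
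is odd, and the factor with $j=2$ shows that $b$ is a power of $2$. Let $W_1,\dots,W_k$ be the sums over the parts. As $t\ge 2$, we have $k\ge3$. On the $W_j$ the group $M$ induces a primitive subgroup of odd index in $\Sym_k$. This subgroup contains a transposition, so it is $\Sym_k$ by Jordan's theorem (compare \cite{MR}). The sum over an $S$-orbit is $S$-invariant and its dimension is a power of $2$, so it is one of the $V_i$.

Groups of types II and III have no quotient $\Sym_k$ with $k\ge3$. Together with the previous paragraph, this proves the remaining claims.
\end{proof}

In types II and III, $S$ is also a Sylow subgroup of the group over $\mathbb F_{q_1}$. So we may and shall choose the basis to be a union of bases of the $V_i$.

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{known}(1), three families remain. For each of them we first obtain a pronormality criterion and then deduce Theorem~\ref{main}.

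\medskip
{\bfseries Linear and unitary groups.} Let $G=\SL^\eps(V)$, $\Gamma=\GL^\eps(V)$, and $Z=Z(\Gamma)$, where $n=\dim V$ is not a power of $2$. The field of scalars $F$ is $\mathbb F_q$ if $\eps=1$ and $\mathbb F_{q^2}$ if $\eps=-1$. Let $A$ be the subgroup of order $(q-\eps)_{2'}$ in $F^*$, and let $A_r$ be its Sylow $r$-subgroup. Let $C\le\Gamma$ consist of the maps $c$ acting on each $V_i$ as a scalar $c_i\in A$. By Lemma~\ref{norm},
$$N_G(S)=S\times(C\cap G).$$

For $B\le A$, put $C^1[B]=\{c\in C\cap G\mid c_i\in B\text{ for all }i\}$. For $c\in C$, let $B_c$ be the group generated by all ratios $c_i/c_j$. For $b\in A$, let $c(b)$ be the element of $C$ with $c_1^{d_1}=b$ and $c_2=\dots=c_t=1$. Its determinant is $b$, and its entries generate $B_{c(b)}=\langle b\rangle$.

Let $M$ be as in Lemma~\ref{types}. In type I, let $T\ge C$ be the group of maps acting on each $W_j$ as a scalar from $A$. We define $T^1[B]$, and $B_c$ for $c\in T$, in the same way as above. In types II and III, let $F_1$ be $\mathbb F_{q_1}$ if $\eps=1$ and $\mathbb F_{q_1^2}$ if $\eps=-1$. Then $[F:F_1]$ is an odd divisor of $f$, and $|A\cap F_1|=(q_1-\eps)_{2'}$. Put
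$$A(M)=\begin{cases}\text{the largest $B\le A$ with }T^1[B]\le M&\text{in type I,}\\ A\cap F_1&\text{in type II,}\\ 1&\text{in type III.}\end{cases}$$

\begin{Lemma}\label{join}
Let $M$ be as in Lemma~{\rm\ref{types}}, let $c\in C$, and put $K=\langle M,M^c\rangle$. In type {\rm I} we allow any $c\in T$.

$(1)$~The element $c$ normalizes $M$ if and only if $B_c\le A(M)$.

$(2)$~In type {\rm I}, $K=MT^1[B_c]$.

$(3)$~In types {\rm II} and {\rm III}, if $c$ is not scalar, then $K$ consists of all matrices of $G$ with entries in $F_2=F_1(B_c)$.

In particular, $C^1[B_c]\le K$ in all cases.
\end{Lemma}

\begin{proof}
In type I we have $K=M[M,c]$, and $[M,c]$ is an $M$-invariant subgroup of $T^1[B_c]$. The commutator of $c$ with an element inducing a transposition has entries $\lambda,\lambda^{-1},1,\dots,1$ in some order, where $\lambda$ is the corresponding ratio of entries of $c$. The $\Sym_k$-conjugates of these commutators generate $T^1[B_c]$. This proves (2), and (1) for type I.

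In types II and III, $M$ is absolutely irreducible and cannot be realized over a proper subfield of $F_1$. (See \cite[\S2.10]{KL} for type II. In type III the scalars of order $3$ generate $F_1$.) So the additive span of $M$ is the ring $\mathrm{Mat}_n(F_1)$. By the Skolem--Noether theorem, an element of $N_\Gamma(M)$ is a scalar multiple of a matrix over $F_1$. In the unitary case this matrix can be chosen unitary, since the norm $F_1\to\mathbb F_{q_1}$ is onto. Hence
\begin{equation}\label{NM}
N_\Gamma(M)=Z\GL_n^\eps(q_1)\ \text{ in type II},\qquad N_\Gamma(M)=ZM\ \text{ in type III}.
\end{equation}
This gives (1). In type III we use that an element of odd order in $M_{10}$ centralizing a Sylow $2$-subgroup is trivial.

Let $c$ be nonscalar. Conjugation by $c$ multiplies the matrix units by the ratios $c_i/c_j$, so the additive span of $K$ is $\mathrm{Mat}_n(F_2)$. Lemma~\ref{types} applies to $K$, and $K$ is not of type I. If $K$ had type III, then $M=K=M^c$ by orders, contrary to (1). So $K$ has type II. Its field is the centre $F_2$ of its additive span. Comparing orders gives (3).
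\end{proof}

\begin{Lemma}\label{nec}
Let $M$ be as in Lemma~{\rm\ref{types}}, and let $r$ be an odd prime dividing $n$.

$(1)$~If all elements of $C$ are good for $M$, then $A_r\le A(M)$.

$(2)$~Suppose that $M$ has type {\rm I} or that $r\mid[F:F_1]$. If all elements of $C\cap G$ are good for $M$, then $A_r^n\le A(M)$.
\end{Lemma}

\begin{proof}
Put $A'=A_r$ in (1) and $A'=A_r^n$ in (2). Suppose that $b\in A'\setminus A(M)$. The element $c(b)$ is good for $M$; in (2) this is because it is a scalar multiple of an element of $C\cap G$. So $c(b)=xy$ with $x\in N_\Gamma(M)$ and $y\in\langle M,M^{c(b)}\rangle$. Note that $\det x=b$.

In type I, choose $b$ so that $b^r\in A(M)$, and put $B=\langle b\rangle$. By Lemma~\ref{join}(2) we may take $y\in T^1[B]$. Then $x\in T$ has entries in $B$, and by Lemma~\ref{join}(1) their ratios lie in $B\cap A(M)=B^r$. As $r\mid n$, we obtain $b=\det x\in B^r$, a contradiction.

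In types II and III, choose $b$ to generate $A'$, and put $B=A_r\cap F_1(b)$. By Lemma~\ref{join}(3), the entries of $x$ lie in $F_1(b)$. So the scalar factor of $x$ in (\ref{NM}) lies in $F_1(b)$. Taking the $r$-part of $\det x$, we find that $b\in B^n(A_r\cap A(M))$. The subgroups of $A_r$ form a chain, so $b\in B^n$. In (1) this is impossible, since $r\mid n$. In (2) it gives $B^n=A_r^n\ne1$, whence $B=A_r$. Let $F_3$ be the field with $F_1\subseteq F_3\subset F$ and $[F:F_3]=r$. By Lemma~\ref{arith}, $A_r\cap F_3=A_r^r$. Thus $b\in F_3$ and $B\le A_r^r$, a contradiction.
\end{proof}

Now let $H$ be any subgroup with $S\le H\le G$. Put $L=G\cap\prod_I\GL^\eps(V_I)$, where $I$ runs over the blocks of $H$. If $\eps=1$, let $U$ be the unipotent radical of the stabilizer of an $H$-composition series of $V$. If $\eps=-1$, put $U=1$. Then $H\le UL$. Let $E$ consist of the maps acting as $\pm1$ on each $V_I$, and as $1$ if $m_I$ is odd. At most one $m_I$ is odd, so $C_U(E)=1$. Lemma~\ref{par} gives
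$$H=Y\rtimes H_L,\quad\text{where } Y=H\cap U,\ H_L=H\cap L.$$

For a block $I$ with $|I|\ge2$, put $H_I=H\cap\SL^\eps(V_I)$ and $M_I=O^{2'}(H_I)$. The group $M_I$ contains the Sylow $2$-subgroup $S_I=S\cap\SL^\eps(V_I)$ of $\SL^\eps(V_I)$. It is normal in $H_L$, which is irreducible on $V_I$. By Clifford's theorem its irreducible submodules in $V_I$ have equal dimensions, while distinct $S_I$-invariant subspaces of $V_I$ have distinct dimensions. So $M_I$ is irreducible on $V_I$, and Lemmas~\ref{types}--\ref{nec} apply to it.

Let $N$ be the normalizer of $\prod S_I$ in $H_L$. (Here and below products are over the blocks with $|I|\ge2$.) Then $N$ leaves every $V_i$ invariant. So the Frattini argument gives
\begin{equation}\label{HL}
H_L=N\prod M_I,\qquad [N,C]=1.
\end{equation}

Write $c_I$ for the restriction of $c\in C$ to $V_I$. We define a subgroup $D(H)\le C$ as follows.

$\bullet$~If $H$ is reducible, then $D(H)$ consists of all $c\in C\cap G$ such that $c_i/c_j$ is a $\pi(m_I)$-element whenever $i$ and $j$ lie in the same block $I$.

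$\bullet$~If $H$ is irreducible, then $D(H)=\prod_{r\in\pi}O_r(C)^n$. Here $\pi=\pi(n)$ if $O^{2'}(H)$ has type I, and $\pi=\pi(n)\cap\pi([F:F_1])$ otherwise.

\begin{Theo}\label{critA}
Let $G=\SL_n^\eps(q)$, where $n$ is not a power of $2$, and let $S\le H\le G$. Then $H\prn G$ if and only if $D(H)$ normalizes $H$.
\end{Theo}

\begin{proof}
For $c\in C$, put $K_I=\langle M_I,M_I^c\rangle$. By (\ref{HL}), $\langle H_L,H_L^c\rangle=N\prod K_I$. If $c$ is good for $H$, then reduction modulo $U$ gives $H_L^c=H_L^y$ with $y\in\prod K_I$. Hence $c_I$ is good for $M_I$.

Let $H\prn G$. If $H$ is irreducible, then $D(H)$ normalizes $O^{2'}(H)$ by Lemmas~\ref{nec}(2) and~\ref{join}(1), so it normalizes $H$ by (\ref{HL}). If $H$ is reducible, then the entries $c_i$, $i\in I$, of an element of $C\cap G$ can be prescribed arbitrarily for any one block $I$. So Lemma~\ref{nec}(1) gives $A_r\le A(M_I)$ for all odd primes $r\mid m_I$. Thus $D(H)$ normalizes every $M_I$, and hence $H_L$. By Lemma~\ref{par} it normalizes $H$.

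Conversely, let $D(H)$ normalize $H$. By Lemma~\ref{red}(1) it suffices to show that each $c\in C\cap G$ is good for $H$. Put $K=\langle H,H^c\rangle$.

Suppose that $H$ is reducible. For a block $I$ with $|I|\ge2$, let $u$ be the $\pi(m_I)'$-part of $c_I$. Then $u$ is a scalar multiple of an element $y_I$ with entries in $B_u\le B_{c_I}$. Since $(|B_u|,m_I)=1$, we can choose $y_I$ of determinant $1$. Then $y_I\in K_I$ by Lemma~\ref{join}. The product $y=\prod y_I$ lies in $K$, and $cy^{-1}\in D(H)$. So $c$ is good.

Suppose that $H$ is irreducible. It suffices to show that, for every prime $r$, the $r$-part $u$ of $c$ lies in $ZD(H)(K\cap C)$. We may assume that $u$ is not scalar. Write $u=\lambda v$, where $\lambda\in A_r$ and $v$ has entries in $B_u$.

If $r\nmid n$, then, as above, we can choose $v\in C^1[B_u]\le K$. If $r\in\pi$, put $b=\det v=\lambda^{-n}$. Then $c(b)\in D(H)$ and $c(b)^{-1}v\in C^1[B_u]\le K$. In the remaining case $O^{2'}(H)$ has type II or III, and $r\nmid[F:F_1]$. The field $F_2=F_1(B_c)$ contains a nontrivial element of $A_r$, so it contains $A_r$ by Lemma~\ref{arith}. Then $u\in K$ by Lemma~\ref{join}(3).
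\end{proof}

\begin{Lemma}\label{sharedA}
If $S\le H\le G=\SL_n^\eps(q)$ and $H$ is not pronormal, then $\beta(G)$ contains a prime that is shared for $H$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{critA}, for some prime $r$ there is an $r$-element $c\in D(H)$ that does not normalize $H$.

{\it Case $1$: $c$ does not normalize some $M_I$.} Put $m=m_I$. Then $r\mid m$ and $A_r\not\le A(M_I)$. If $H$ is irreducible, then also $A_r^n\not\le A(M_I)$, and $r\mid f$ unless $M_I$ has type I. In types I and III we have $e_m=1$. In type II, $(q_0-\eps)_r$ divides $|A(M_I)|$. So (A1) or (A2) holds, and $r\in\beta(G)$.

According to its type, $M_I/Z(M_I)$ has a section $\Sym_k$ with $r\mid k$, or $\Sym_m$, or $M_{10}$ with $r=3$. So $r$ divides $|HZ(G)/Z(G)|$.

Suppose that $r\nmid|G:H|$. Then $H_L$ contains a Sylow $r$-subgroup of $L$, and $H_I$ contains one of $\SL^\eps(V_I)$. By the Frattini argument, $H_I=M_I(H_I\cap C)$.

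In type I, it follows that $H_I$ normalizes the $r$-subgroup $T^1[A_r]$ of $\SL^\eps(V_I)$ and hence contains it. By Lemma~\ref{join}(2), $M_I^c\le H_I$. So $M_I^c=M_I$, a contradiction.

In types II and III, $H_I$ contains a conjugate $g$ of $\operatorname{diag}(b,b^{-1},1,\dots,1)$, where $b$ generates $A_r$. By (\ref{NM}), the traces on $V_I$ satisfy
$$(b+b^{-1}+m-2)^2=\tr(g)\tr(g^{-1})\in F_1.$$
As $[F:F_1]$ is odd, $b\in F_1$. In type II this contradicts $A_r\not\le A(M_I)$. In type III it gives $|A_3|=3$, so $H$ is reducible. Then $L$ induces all of $\GL^\eps(V_I)$ on $V_I$. Hence some element of $H_L$ has determinant of order $3$ on $V_I$. But by (\ref{NM}) this determinant is a cube in the cyclic group of order $q+1$, which contradicts $|A_3|=3$.

{\it Case $2$: $c$ normalizes all $M_I$.} Then $c$ normalizes $H_L$ but not $Y$. So $\eps=1$ and $1<Y<U$, and $p$ is shared for $H$. We verify (A3).

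Choose a union of bases of the $V_i$ in which $S$ contains all diagonal $2$-elements of $G$. Let $\Delta$ be the group of matrices $\operatorname{diag}(\delta_1,\dots,\delta_n)\in G$ with all $\delta_a=\pm1$. By coprime action, $Y$ is generated by the groups $C_Y(\Delta_1)$ with $|\Delta:\Delta_1|\le2$. Since $n\ne2,4$, the characters $\delta_a\delta_b$ of $\Delta$ with $a<b$ are nontrivial and distinct. So each $C_U(\Delta_1)$ is trivial or a root subgroup, and $Y$ is generated by its intersections with root subgroups.

Each such intersection is an additive subgroup of $\mathbb F_q$ closed under multiplication by the $2$-elements of $\mathbb F_q^*$. These elements generate the field $\mathbb F_{q_0}$. So $Y$ is normalized by every $x\in C$ with $B_x\subset\mathbb F_{q_0}$. Therefore $B_c\not\subset\mathbb F_{q_0}$, and $q\ne q_0$. Finally,
\begin{equation}\label{ratio}
\{x_1/x_2\mid x\in C\cap G\}=\begin{cases}A^n&\text{if }t=2,\\ A&\text{if }t\ge3,\end{cases}
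\end{equation}
and $|A:A\cap\mathbb F_{q_0}|=(q-1)/(q_0-1)$. If $t=2$, it follows that this index does not divide $n$. So (A3) holds.
\end{proof}

\begin{Lemma}\label{existA}
If $\beta(G)\ne\varnothing$, then $G=\SL_n^\eps(q)$ has a nonpronormal subgroup of odd index that contains $Z(G)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{red}(3) we may disregard the condition on $Z(G)$.

Suppose that $r$ satisfies (A1), or satisfies (A2) with $m=n$. Take $I$ with $m_I=m$. Let $X\le\GL^\eps(V_I)$ be given by the first applicable line below, where $Q_w$ is a Sylow $2$-subgroup of $\GL_w^\eps(q)$:
$$X=\begin{cases}Q_2\wr\Sym_{m/2}&\text{if $m$ is even},\\ Q_1\wr\Sym_m&\text{if }q\equiv\eps\pmod4,\\ \langle-1\rangle\times3.M_{10}&\text{if }(m,q_0,\eps)=(3,5,-1),\\ \GL_m^\eps(q_0)&\text{otherwise.}\end{cases}$$
Then $X$ has odd index in $\GL^\eps(V_I)$. Let $Q$ be a Sylow $2$-subgroup of $\GL^\eps(V_{I'})$, where $I'$ is the complement of $I$, and put $H=G\cap(X\times Q)$. After conjugation $S\le H$. The set $I$ is a block of $H$, and $M_I$ has type I, I, III, or II respectively, with $|A(M_I)|=(e_m)_{2'}$.

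Thus $A_r\not\le A(M_I)$ under (A1), and $A_r^n\not\le A(M_I)$ under (A2). Under (A2) we also have $r\mid[F:F_1]$ in types II and III; for type III this follows from Lemma~\ref{arith}. By Lemma~\ref{join}(1), $D(H)$ does not normalize $M_I$, so $H$ is not pronormal.

Suppose that (A3) holds. Choose a union of bases of the $V_i$ in which $S\le\SL_n(q_0)$. Let $Y$ consist of the maps $1+\varphi$, where $\varphi$ has entries in $\mathbb F_{q_0}$, maps $V_1$ into $V_2$, and vanishes on $V_2,\dots,V_t$. For $H=YS$ we have $D(H)=C\cap G$. By (\ref{ratio}), this group contains an element $c$ with $c_1/c_2\notin\mathbb F_{q_0}$. Such an element does not normalize $Y=O_p(H)$.
\end{proof}

Lemmas~\ref{sharedA} and~\ref{existA} prove Theorem~\ref{main} for linear and unitary groups.

\medskip
{\bfseries Symplectic groups.} Let $G=\Sp(V)$ with $q\equiv\pm3\pmod8$, and let $S\le H\le G$. The argument refines the reduction in \cite{MR}. The group $H$ leaves $V_I$ invariant for each block $I$. Put
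$$S_I=S\cap\Sp(V_I),\quad H_I=H\cap\Sp(V_I),\quad M_I=O^{2'}(H_I).$$
Then $O^{2'}(H)$ is the direct product of all the $M_I$. As before, $M_I$ is irreducible on $V_I$ by Clifford's theorem.

Suppose that $|I|\ge2$ and $M_I$ has type I, with $V_I=W_1\oplus\dots\oplus W_k$. Put
$$Q_j=S\cap\Sp(W_j),\quad R_j=N_{\Sp(W_j)}(Q_j),\quad X_j=O^{2'}(M_I\cap\Sp(W_j)),$$
and let $Q$, $R$, $X$ be the respective products over $j$. Here $Q_j$ is a Sylow $2$-subgroup of $\Sp(W_j)$, and $|R_j:Q_j|=3$ by Lemma~\ref{norm}.

By the Frattini argument $M_I=XJ$, where $J=N_{M_I}(Q)$. So $J$ induces $\Sym_k$ on the summands. An element of $J$ fixing $W_j$ acts on it as an element of $R_j$, and hence centralizes $R_j/Q_j$. Thus $R/Q$ is the natural permutation module $\mathbb F_3^k$ for $J$. Let $R^1$ be the preimage in $R$ of the vectors with coordinate sum zero. We call the block $I$ {\it bad} if
$$3\mid k,\qquad R_1\text{ normalizes }X_1,\qquad\text{and}\qquad R^1\not\le M_I.$$
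No other blocks are bad. The proof below shows that this notion does not depend on the choice of the decomposition.

\begin{Theo}\label{critC}
Let $G=\Sp_{2n}(q)$ with $q\equiv\pm3\pmod8$, and let $S\le H\le G$. Then $H\prn G$ if and only if $H$ has no bad block. If $H$ has a bad block, then $3\in\beta(G)$ and $3$ is shared for $H$.
\end{Theo}

\begin{proof}
The group $N_G(S)$ is the direct product of the groups $N_{\Sp(V_I)}(S_I)$. So, by Lemmas~\ref{red} and~\ref{norm}, $H\prn G$ if and only if $M_I\prn\Sp(V_I)$ for every block $I$. This holds if $|I|=1$, by Lemma~\ref{known}(2). It also holds in type II, because then $q_1\equiv\pm3\pmod 8$ and $M_I$ contains $N_{\Sp(V_I)}(S_I)$ by Lemma~\ref{norm}.

Let $M=M_I$ have type I. The fixed points of $S_I$ on $R/Q$ form a group of order $3^{|I|}$ whose preimage normalizes $S_I$. So $N_{\Sp(V_I)}(S_I)\le S_IR$, and $M$ is pronormal if and only if all $c\in R$ are good for $M$.

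Put $K=\langle M,M^c\rangle$. Call $c$ {\it constant} if its image in $\mathbb F_3^k$ has equal coordinates. The subgroup $Q[J,c]$ of $K$ equals $Q$ if $c$ is constant, and equals $R^1$ otherwise.

Suppose that $R_1$ does not normalize $X_1$. Then no $R_j$ normalizes $X_j$. If $c\notin Q$, then $X_j^c\ne X_j$ for some $j$. By Lemmas~\ref{known}(2) and~\ref{red}(2), $\langle X_j,X_j^c\rangle$ contains an element of $R_j\setminus Q_j$. So $R_j\le K$, and conjugation by $J$ gives $R\le K$. Hence $c$ is good.

Suppose that $R_1$ normalizes $X_1$. Then $R$ normalizes $X$. So constant elements normalize $M$, and $K=MR^1$ for nonconstant $c$. If $R^1\le M$, then all of $R$ normalizes $M$. If $3\nmid k$, then each $c$ is a product of a constant element and an element of $R^1$, so it is good.

It remains to consider a bad block $I$. Then all constant elements lie in $R^1$. Take $c\in R\setminus R^1$. If $c$ were good, then $cy^{-1}$ would normalize $M$ for some $y\in R^1$. Since $cy^{-1}$ is nonconstant, this would give $M=MR^1$, a contradiction. So $M$ is not pronormal.

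For a bad block, $3$ divides $m_I/2\preceq n$, so $3\in\beta(G)$. Also $3$ divides $|H|$, since $M$ maps onto $\Sym_k$. By the Frattini argument $H_I\le MR$, and $XR/X$ is a normal $3$-subgroup of $MR/X$. If $3\nmid|G:H|$, then $H_I$ contains a Sylow $3$-subgroup of $\Sp(V_I)$, and hence $R\le H_I$. Then $R$ normalizes $M$, which we have just seen to be false.
\end{proof}

If $3\mid m$ and $0<m\preceq n$, then the product of $Q_8\wr\Sym_m$, where $Q_8$ is the quaternion group, and a Sylow $2$-subgroup of $\Sp_{2(n-m)}(q)$ has odd index and has a bad block. This is the example of \cite{KMR2,KMR3}. So Theorem~\ref{main} holds for symplectic groups.

\medskip
{\bfseries Groups of type $E_6$.} Let $\ov G$ be the simply connected algebraic group of type $E_6$. Let $G=\ov G_\sigma$ be the group of fixed points of a Steinberg endomorphism $\sigma$, with $G/Z(G)\simeq E_6^\eps(q)$. The group $A$ has the same meaning as before.

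Let $\ov T$ be a maximal torus on which $\sigma$ acts by $x\mapsto x^{\eps q}$. Let $W$ be the Weyl group, and let $\Omega$ be a $W$-orbit of $27$ minuscule coweights. For $\mu,\nu\in\Omega$, both $\mu-\nu$ and $h_\mu=3\mu$ are cocharacters of $\ov T$. The map $h_\mu$ is injective, and its image is the centre of a Levi subgroup $\ov L_\mu$ of type $D_5T_1$. The two parabolic subgroups with Levi factor $\ov L_\mu$ have abelian unipotent radicals, on which $h_\mu(\lambda)$ acts as the scalars $\lambda^{\pm3}$. If $\lambda^3=1$, then $h_\mu(\lambda)\in Z(\ov G)$.

By \cite{LS} (see also \cite[Section 2]{KMR5}), $(\ov L_\mu)_\sigma$ has odd index in $G$, and every maximal subgroup of odd index is, for a suitable choice of $\ov T$, one of the following:

(a)~the normalizer of $\ov G_\tau$, where $\tau^k=\sigma$ for an odd prime $k$;

(b)~a parabolic subgroup with Levi factor $(\ov L_\mu)_\sigma$ if $\eps=1$, or $(\ov L_\mu)_\sigma$ itself if $\eps=-1$;

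(c)~the normalizer in $G$ of a subsystem subgroup of type $D_4T_2$ containing $\ov T$;

(d)~the normalizer of $\ov T$ in $G$.

By Lemma~\ref{norm}, a Sylow $2$-subgroup $S$ of $G$ therefore has $N_G(S)=S\times C$ with $C\simeq A$. Moreover, $C=h_\mu(A)$ whenever $S$ centralizes $h_\mu(A)$.

\begin{Theo}\label{critE}
Let $G$ be the simply connected group $E_6^\eps(q)$, and let $S\le H\le G$. Put $D(H)=C$ if $H$ lies in a proper parabolic subgroup of $G$, and $D(H)=O_3(C)$ otherwise. Then $H\prn G$ if and only if $D(H)$ normalizes $H$. If $H$ is not pronormal, then $\beta(G)$ contains a prime that is shared for $H$.
\end{Theo}

\begin{proof}
Put $M=O^{2'}(H)$, so that $H=M(H\cap C)$. We may assume that $C$ does not centralize $M$, since otherwise $N_G(S)$ normalizes $H$ and there is nothing to prove. Descend through subgroups of type (a) as long as possible. We find that either $M=\ov G_\tau$ with $\tau^k=\sigma$ and $k$ odd, or $M$ lies in a subgroup of type (b), (c), or (d) of such a group $\ov G_\tau$. A torus chosen for $\tau$ serves also for $\sigma$, so in the second case $M$ lies in the corresponding subgroup of $G$.

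Suppose that $M$ lies in a subgroup of type (b). We may assume that $S\le L=(\ov L_\mu)_\sigma$, so that $C\le Z(L)$. Then $\eps=1$, and $H$ lies in a parabolic subgroup $UL$. By Lemma~\ref{par} with $E=\langle h_\mu(-1)\rangle$, we have $H\prn G$ if and only if $C$ normalizes $H$, that is, normalizes $Y=H\cap U$. Suppose that this fails. Then $1<Y<U$, so $p$ is shared for $H$. The group $Y$ is invariant under $h_\mu(\zeta)\in S$ for all $2$-elements $\zeta\in\mathbb F_q^*$, so it is an $\mathbb F_{q_0}$-subspace of $U$. It is not an $\mathbb F_q$-subspace. Hence $q\ne q_0$ and $p\in\beta(G)$.

From now on $M$ lies in no subgroup of type (b), so $D(H)=O_3(C)$. For $c\in C$, put $K=\langle M,M^c\rangle$. We shall prove two claims:

(i)~the $3'$-part of $c$ lies in $K$;

(ii)~if $c$ generates $O_3(C)$ and does not normalize $M$, then $c\notin K$ and $3$ is shared for $H$.

These claims and Lemma~\ref{red} imply the theorem. Indeed, if $O_3(C)$ normalizes $M$, then all elements of $C$ are good for $M$ by (i). Otherwise take $c$ as in (ii). Since $C$ is cyclic, $c\notin N_C(M)(K\cap C)$, so $c$ is not good by Lemma~\ref{red}(2). Also $c$ is not central in $G$, so $9\mid q-\eps$ and $3\in\beta(G)$.

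{\it Suppose that $M$ lies in a subgroup of type {\rm(c)} or {\rm(d)}.} Let $\ov T_0$ be the connected centre of $D_4T_2$ in case (c), and let $\ov T_0=\ov T$ in case (d). Then $M$ normalizes $\ov T_0$ and acts on it through elements of $W$. In case (c), $M$ permutes the three elements of $\Omega$ orthogonal to $D_4$, and their sum is zero. In case (d), recall that the maximal subgroups of odd index in $W$ have indices $27$ and $45$ \cite{Atlas}. They are the stabilizers of an element of $\Omega$ and of a triple with sum zero.

If $M$ fixed one of these coweights $\mu$, it would centralize $C=h_\mu(A)$. So in both cases $M$ is transitive on a set $\Omega_0\subseteq\Omega$ of size $3$ or $27$ with sum zero. The group $S$ fixes some $\mu\in\Omega_0$. Hence $C=h_\mu(A)$ lies in the abelian $M$-invariant group $T=O_{2'}((\ov T_0)_\sigma)$. For $c=h_\mu(\lambda)$ we have $K=MB$, where
$$B=[M,c]=\langle(\mu-\nu)(\lambda^3)\mid\nu\in\Omega_0\rangle\le T.$$
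The product of the displayed generators is $c^{|\Omega_0|}$, which proves (i).

Next, $K\cap T=(M\cap T)B$. Taking fixed points of $S$, which acts coprimely, we obtain $K\cap C=(M\cap C)(B\cap C)$. In (ii) we have $c\notin M$, and $B$ is a $3$-group of exponent less than $|c|$. So $c\notin K$. The group $H$ normalizes $O_3(T)$ but does not contain it, since $c\notin H$. So $3\mid|G:H|$. Finally, $3$ divides $|HZ(G)/Z(G)|$ because $M$ is transitive on $\Omega_0$.

{\it Suppose that $M=\ov G_\tau$, where $\tau^k=\sigma$ and $q=q_1^k$.} The group $M$ is absolutely irreducible on the faithful $27$-dimensional module, unlike the groups (b) and (c), and $M/Z(M)$ is not a section of $W$. So the group $K=O^{2'}(K)$ lies in no subgroup of type (b)--(d). Hence $K=\ov G_\rho$ for a Steinberg endomorphism $\rho$.

We now use a commutator argument from \cite{KMR5}. For $x\in M$ we have $x^c=\rho(x^c)=x^{\rho(c)}$. By Schur's lemma $\rho(c)c^{-1}\in Z(\ov G)$, so $c^3\in K$. This proves (i).

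For (ii), choose $\ov T$ for $\tau$ with $S\le(\ov L_\mu)_\tau$. Then $\tau$ acts on $C=h_\mu(A)$ by $x\mapsto x^{\eps q_1}$. Since $c\notin M$ and $q\equiv q_1\pmod3$, Lemma~\ref{arith} gives $3\mid k$. Put $\theta=\tau^{k/3}$. By the same lemma, $\theta(c)c^{-1}$ has order $3$, so it is central in $\ov G$. Thus the $3$-element $c$ normalizes $\ov G_\theta\ge M$ and does not lie in $\ov G_\theta$. It follows that $K\le\ov G_\theta$, that $c\notin K$, and that $3\mid|G:\ov G_\theta|$.

An element of $H\cap C$ normalizes $M$. So its $3'$-part lies in $M$ by (i), and its $3$-part lies in $\langle c^3\rangle$. Hence $H\le\ov G_\theta$. Since $3$ divides $|M/Z(M)|$, the prime $3$ is shared for $H$.
\end{proof}

Theorem~\ref{critE} and Lemma~\ref{known}(3) settle the last family. The proof of Theorem~\ref{main} is complete. \qed

\section{Conclusion}

The criteria above decide pronormality in cases where Theorem~\ref{main}(1) does not apply. For instance, by Theorem~\ref{critA} and Lemma~\ref{join}(1), the subfield subgroup $\PSL_3(7^3)$ is pronormal in $\PSL_3(7^9)$, while $\PSL_3(7)$ is not. Here $\beta(\PSL_3(7^9))=\{3,7\}$, and both primes divide the order and the index of each subgroup.

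The criteria also extend to direct products. Let $G=G_1\times\dots\times G_s$, where the $G_i$ are nonabelian simple groups other than $J_1$ and ${}^2G_2(q)$. By \cite{Kon}, $N_G(S)/S$ is abelian for a Sylow $2$-subgroup $S$. If $H$ has odd index in $G$, then $O^{2'}(H)=\prod_iO^{2'}(H\cap G_i)$. So Lemma~\ref{red}(3) shows that $H\prn G$ if and only if $H\cap G_i\prn G_i$ for all $i$. Together with Theorem~\ref{critC}, this gives the criterion for products of symplectic groups asked for in \cite[Problem 1]{MR}.

Almost simple groups are not treated here. It would be natural to look for a common generalization of Theorem~\ref{main} and the theorem of \cite{Nes}.

\end{document}
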